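\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\renewcommand{\Pr}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\oF}{\overline F}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
\Large\textbf{Heavy-tailed supercritical Galton--Watson processes:\\
a criterion for a single big jump\\ and exact asymptotics beyond it}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z_n$ be a Galton--Watson process with offspring distribution $F$ and mean $m>1$, and let $W$ be the limit of $W_n=Z_n/m^n$. Denisov, Korshunov and Wachtel gave sufficient conditions for $\Pr\{W_n>x\}\sim\sum_{i<n}m^i\oF(m^{i+1}x)$ to hold uniformly in $n$. Under their polynomial decay assumption alone, we find a necessary and sufficient condition, and we show that the case $n=2$ implies all the others. For intermediate regularly varying $F$ we replace that assumption by the Kesten--Stigum condition, which is necessary. Finally, we obtain exact asymptotics for smooth Weibull-type tails of every index $\beta\in(0,1]$. For $\beta\ge1/2$ they are no longer given by the formula above.
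\end{abstract}

\section{Introduction}

Consider the Galton--Watson process
$$
Z_0=1,\qquad Z_{n+1}=\sum_{i=1}^{Z_n}\xi_i^{(n)},
$$
where the $\xi_i^{(n)}$ are independent copies of a random variable $\xi$ with distribution $F$ on $\{0,1,2,\ldots\}$. Throughout, $m:=\E\xi\in(1,\infty)$ and $\oF(x):=\Pr\{\xi>x\}>0$ for all $x$. The martingale $W_n:=Z_n/m^n$ has an a.s.\ limit $W=W_\infty$. By the Kesten--Stigum theorem \cite{AN}, it is uniformly integrable if $\E\xi\log\xi<\infty$, and $W=0$ a.s.\ otherwise.

For $1\le n\le\infty$ put
$$
H_n(x):=\sum_{i=0}^{n-1}m^i\oF(m^{i+1}x),\qquad H:=H_\infty.
$$
This is the mean number of particles in generations $i<n$ that have more than $m^{i+1}x$ children. So the principle of a single big jump for $W_n$ reads
\begin{equation}\label{main}
\Pr\{W_n>x\}\sim H_n(x)\quad\mbox{as }x\to\infty.
\end{equation}
We ask when \eqref{main} holds, and what replaces it when the tail of $F$ is too light. ``Uniformly in $n$'' includes $n=\infty$.

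We use the standard classes of distributions, see \cite{FKZ}. A distribution $F$ is {\it dominated varying} if $\oF(x/2)=O(\oF(x))$. It is {\it intermediate regularly varying} if $\lim_{\eps\downarrow0}\liminf_{x\to\infty}\oF((1+\eps)x)/\oF(x)=1$. We apply these two terms to other decreasing functions as well. It is {\it $h$-insensitive} if $\oF(x+h(x))\sim\oF(x)$, and {\it subexponential} if $\overline{F*F}(x)\sim2\oF(x)$. The class ${\mathcal S}^*$ of strong subexponential distributions is contained in the subexponential class.

For regularly varying $F$, the tail of $W$ was found by Bingham and Doney \cite{BD} and De Meyer \cite{M}. Denisov, Foss and Korshunov \cite{DFK} proved \eqref{main} for fixed $n$ and intermediate regularly varying $F$. They expected their underlying theorem on random sums to extend to the $\sqrt x$-insensitive case, probably under some further regularity assumption. The strongest results known to us are those of Denisov, Korshunov and Wachtel \cite{DKW}. They use the condition that, for some $\delta\in(0,1)$ and $c<\infty$,
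\begin{equation}\label{mat}
\oF(xy)\le c\oF(x)/y^{1+\delta}\quad\mbox{for all }x,y\ge1.
\end{equation}
Theorems 1--4 of \cite{DKW} give \eqref{main}, uniformly in $n$, in the following four cases:
\begin{itemize}
\item $F$ is intermediate regularly varying and satisfies \eqref{mat};
\item $F$ is dominated varying, satisfies \eqref{mat}, has finite variance and is $x^\gamma$-insensitive for some $\gamma>1/2$;
\item $F$ is of Weibull type with index $\beta<1/2$ and satisfies further regularity conditions;
\item $\oF$ is regularly varying with index $-1$ and $\E\xi\log\xi<\infty$.
\end{itemize}
These cases do not include the log-normal distribution. For Weibull tails with $\beta\ge1/2$, \cite{DKW} gives bounds which determine only the logarithmic asymptotics.

To state our criterion, put $Q(u):=\E\min(\xi^2/u^2,1)$ and, for large $x$, define $b(x)$ by
$$
xQ(b(x))=1.
$$
If $\E\xi^2<\infty$ then $b(x)\sim\sqrt{x\E\xi^2}$. If $\oF$ is regularly varying with index $-\alpha\in(-2,-1)$, then $b$ is regularly varying with index $1/\alpha$. We also need the condition
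\begin{equation}\label{two}
\lim_{A\to\infty}\limsup_{x\to\infty}\frac{J_A(x)}{\oF(x)}=0,
\end{equation}
where
$$
J_A(x):=\E\bigl\{\xi\,\oF(m(x-\xi));\ A<\xi\le x-Ab(x)\bigr\}.
$$
It says that a large deviation is unlikely to be shared between the ancestor and one of its children.

\begin{theorem}\label{thm:crit}
Under condition \eqref{mat} the following are equivalent:
\begin{itemize}
\item[\rm(i)] \eqref{main} holds uniformly in $n$;
\item[\rm(ii)] \eqref{main} holds for $n=2$;
\item[\rm(iii)] \eqref{main} holds for $n=\infty$;
\item[\rm(iv)] $F$ is $b$-insensitive and satisfies \eqref{two}.
\end{itemize}
\end{theorem}

Condition \eqref{mat} is itself necessary for the tails of $mW$ and $\xi$ to be of the same order. This leads to a characterisation with no assumption on $F$.

\begin{corollary}\label{cor:equiv}
If $\Pr\{W>x\}\asymp\oF(mx)$, then \eqref{mat} holds. Moreover, $\Pr\{W>x\}\sim\oF(mx)$ if and only if $\oF(mx)=o(\oF(x))$, $F$ is $\sqrt x$-insensitive and \eqref{two} holds. In that case $\Pr\{W_n>x\}\sim\oF(mx)$ uniformly in $n$.
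\end{corollary}

For the usual classes of distributions, \eqref{two} is automatic.

\begin{corollary}\label{cor:classes}
Let $F$ satisfy \eqref{mat} and one of the following conditions:
\begin{itemize}
\item[\rm(a)] $F$ is dominated varying;
\item[\rm(b)] $F$ is subexponential and $-\log\oF$ is regularly varying with a positive index;
\item[\rm(c)] all moments of $\xi$ are finite and $\oF(x)\sim e^{-R(x)}$, where $R$ increases and $R(x)/x^\gamma$ eventually decreases for some $\gamma\in(0,1)$.
\end{itemize}
Then \eqref{main} holds uniformly in $n$ if and only if $F$ is $b$-insensitive.
\end{corollary}

Case (a) lowers the exponent $\gamma>1/2$ in \cite[Theorem 2]{DKW} to $1/2$, shows that the resulting condition is necessary, and covers infinite variance. Case (c) includes log-normal tails, for which $\Pr\{W_n>x\}\sim\oF(mx)$ uniformly in $n$.

Case (b) shows that $\sqrt x$-insensitivity has to be added to the assertion for $\beta<(3-\sqrt5)/2$ in \cite[Theorem 3]{DKW}. It is used in the proof there, but does not follow from the assumptions. Indeed, take $\oF(k)=e^{-k^\beta-\rho(k)}$, where $\rho$ grows linearly from $0$ to $1$ on sparse intervals $[t_j,t_j+t_j^{1/4}]$, and after each of them $x^\beta+\rho(x)$ stays constant until $\rho$ returns to $0$. This distribution is long-tailed and its tail is of the order of $e^{-x^\beta}$, so it belongs to ${\mathcal S}^*$. It is not $\sqrt x$-insensitive.

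The next theorem removes \eqref{mat} from \cite[Theorem 1]{DKW}. Its moment condition cannot be weakened, since otherwise $W=0$.

\begin{theorem}\label{thm:irv}
Let $\E\xi\log\xi<\infty$.

{\rm(a)} If $F$ is dominated varying then, for every $\eps\in(0,1)$ and uniformly in $n$,
\begin{equation}\label{sandwich}
(1+o(1))H_n((1+\eps)x)\le\Pr\{W_n>x\}\le(1+o(1))H_n((1-\eps)x).
\end{equation}
If $F$ is intermediate regularly varying, then \eqref{main} holds uniformly in $n$.

{\rm(b)} The distribution of $W$ is intermediate regularly varying if and only if $H$ is, and then $\Pr\{W>x\}\sim H(x)$.
\end{theorem}

In contrast, \eqref{mat} cannot be removed from Theorem \ref{thm:crit}. Example \ref{ex} gives a dominated varying $F$ with finite variance for which (ii) and (iv) hold but (iii) fails. We have no criterion for distributions which neither satisfy \eqref{mat} nor fall under Theorem \ref{thm:irv}.

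We now go beyond $\sqrt x$-insensitivity. Write $y:=mx$ and
$$
\psi_k(t):=\log\E e^{t\min(\xi,[m^ky])},\qquad
\Lambda_n(s):=\psi_1\circ\cdots\circ\psi_{n-1}(s/m^{n-1}),
$$
and let $\Lambda_\infty:=\lim\Lambda_n$. The limit exists in the range of $s$ used below.

\begin{theorem}\label{thm:W}
Let $\oF(x)\sim e^{-R(x)}$, where $R$ is regularly varying with index $\beta\in(0,1]$ and $R(x)=o(x)$. Assume that, for large $x$, $R$ is concave and twice continuously differentiable, with $R''(x)=O(R(x)/x^2)$. Fix $\kappa\in(1,m^\beta)$ and put
$$
I(\Lambda):=\min_{y/2\le a\le2y}\ \max_{0\le s\le\kappa R(y)/y}\{R(a)+sy-a\Lambda(s)\}.
$$
Then, uniformly in $2\le n\le\infty$,
$$
\Pr\{W_n>x\}\sim e^{-I(\Lambda_n)}\quad\mbox{as }x\to\infty.
$$
If $\beta<1$, one may replace $\Lambda_n$ by $P(s):=\sum_{j=1}^r\chi_js^j/j!$. Here $\chi_j$ is the $j$th cumulant of $W_{n-1}$, and $r\ge2$ is any integer with $(r+1)(1-\beta)>1$.
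\end{theorem}

The case $\beta=1$ includes tails such as $e^{-x/\log x}$. For Weibull tails the answer is explicit. We write $[s^j]$ for the coefficient of $s^j$.

\begin{corollary}\label{cor:W}
Let $\oF(x)\sim e^{-x^\beta}$ with $0<\beta<1$. Then, uniformly in $2\le n\le\infty$,
$$
\Pr\{W_n>x\}\sim\oF(mx)\exp\Bigl\{\sum_{2\le j\le1/(1-\beta)}\gamma_j(mx)^{1-j(1-\beta)}\Bigr\},
$$
where
$$
\gamma_j=\frac{\beta^j}{j(j-1)}\,[s^{j-2}]\Bigl\{P''(s)P'(s)^{j(1-\beta)-2}\bigl(s/P(s)\bigr)^{j-1}\Bigr\}.
$$
In particular, $\gamma_2=\beta^2\chi_2/2$ and $\gamma_3=\beta^3(\chi_3-3\beta\chi_2^2)/6$.
\end{corollary}

Here $\chi_2=(1-m^{1-n})\Var\xi/(m^2-m)$. For example, if $\beta=1/2$ then
$$
\Pr\{W>x\}\sim\exp\Bigl\{\frac{\Var\xi}{8(m^2-m)}\Bigr\}\oF(mx).
$$
For $\beta>1/2$, the second-order term in the lower bound for $\Pr\{W>x\}$ obtained in \cite{DKW} turns out to be sharp. In the version of that bound for finite $n$, the variance should be that of $W_{n-1}$ rather than $W_n$.

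Our problem is related to sampling a renewal process at a heavy-tailed time. There the critical role of $e^{-\sqrt x}$ was found by Asmussen, Kl\"uppelberg and Sigman \cite{AKS} and Foss and Korshunov \cite{FK}; see also \cite{JMZ,RS}. Correction factors like that in Corollary \ref{cor:W} appear in \cite{FK}, and we use the renewal representation and the large deviation approach of that line of work. The additional difficulty here is that the summands are copies of $W_{n-1}$, whose heavy tail is the unknown. From \cite{DKW} we borrow two ideas: lowering the level by summable amounts from one generation to the next, and truncating each generation at its own level. Lemmas \ref{l:HJ} and \ref{l:good} are in the spirit of the inequalities of Hoffmann-J{\o}rgensen \cite{HJ} and Burkholder \cite{B}.

Section \ref{sec:sums} contains two estimates for sums. Section \ref{sec:lower} gives lower bounds and derives the necessity of (iv) from them. Upper bounds are proved in Section \ref{sec:upper}. Section \ref{sec:proofs} completes the proofs of Theorems \ref{thm:crit} and \ref{thm:irv}, and Section \ref{sec:W} treats Weibull-type tails.

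\section{Preliminary results for sums}\label{sec:sums}

Let $\eta,\eta_1,\eta_2,\ldots$ be independent identically distributed non-negative random variables, independent of $\xi$. Put $S_k:=\eta_1+\ldots+\eta_k$ and $T_k:=S_k-k$. Until Section \ref{sec:W} we assume $\E\eta=1$. Positive constants $c$, $C$ may change from line to line. They never depend on $x$, $y$, $n$, $k$ or $A$.

\begin{lemma}\label{l:scale}
Let \eqref{mat} hold. Then, for $t,u\ge1$ and large $x$,
\begin{gather}
t^{-2}Q(u)\le Q(tu)\le Ct^{-1-\delta}Q(u),\label{Q}\\
b(x)\le b(tx)\le Ct^{1/(1+\delta)}b(x),\qquad
x\oF(tb(x))\le Ct^{-1-\delta}.\label{b}
\end{gather}
If $\Pr\{\eta>t\}\le K\oF(t)$ for all $t\ge0$, then, with $p:=1+\delta/2$,
\begin{equation}\label{mom}
\E\max_{k\le x}|T_k|^p\le Cb(x)^p,
\end{equation}
where $C$ depends only on $F$ and $K$.
\end{lemma}

\begin{proof}
The left inequality in \eqref{Q} is clear. For the right one, write $Q(tu)=2\int_0^1s\oF(tus)ds$ and apply \eqref{mat} on $s\ge1/u$. Since $\oF(v)\le Cv^{-1-\delta}$ and $\delta<1$, the rest of the integral is at most $Cu^{-2}t^{-1-\delta}$, and $u^{-2}\le Q(u)/Q(1)$. The bounds \eqref{b} follow from \eqref{Q}, the definition of $b$ and $\oF\le Q$.

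With $b=b(x)$ we have $x\E\{\eta^2;\eta\le b\}\le Kxb^2Q(b)=Kb^2$. By \eqref{mat}, also $x\E\{\eta^p;\eta>b\}\le Cxb^p\oF(b)\le Cb^p$. Split each $\eta_i$ at the level $b$ and centre both parts. Estimate the first sum by its variance, and the second by the von Bahr--Esseen inequality $\E|\sum X_i|^p\le2\sum\E|X_i|^p$ for independent centred $X_i$. Doob's inequality now gives \eqref{mom}.
\end{proof}

By \eqref{b}, $b(x)=o(x)$ and $b(2x)\asymp b(x)$. Hence, under \eqref{mat}, a $b$-insensitive $F$ satisfies
\begin{equation}\label{ins}
\oF(x+O(b(x)))\sim\oF(x).
\end{equation}

The next inequality needs no regularity of the tail. Its right side involves $T_z$ again, which will allow us to close the estimates.

\begin{lemma}\label{l:HJ}
Let $z\ge0$ be an integer, let $D>0$ and let $\Pr\{\max_{k\le z}|T_k|>D\}\le\rho\le1/2$. Then, for all $u\ge D$ and all $h$,
\begin{align*}
\Pr\{T_z>u\}\le{}&z\Pr\{\eta>h\}+2\rho\,\Pr\{T_z>u-3D\}\\
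&+2z\,\Pr\{T_z+\eta>u-2D,\ D<\eta\le h\}.
\end{align*}
\end{lemma}

\begin{proof}
Since $\Pr\{T_i\ge-D\}\ge1/2$ for $i\le z$, we have, for every $v$,
\begin{equation}\label{ott}
\Pr\{T_z-T_i>v\}\le2\Pr\{T_z>v-D\}.
\end{equation}
Let $\tau:=\min\{k:T_k>D\}$. On $\{T_z>u\}$ we have $\tau\le z$ and $T_z-T_\tau>u-D-\eta_\tau$. The case $\eta_\tau>h$ gives the first term. The case $\eta_\tau\le D$ gives the second, by the Markov property at $\tau$ and \eqref{ott}. The remaining case has probability at most
$$
\sum_{i=1}^z\Pr\{D<\eta_i\le h,\ T_z-T_i>u-D-\eta_i\}.
$$
Conditioning on $\eta_i$ and applying \eqref{ott} gives the third term.
\end{proof}

\section{Lower bounds and necessary conditions}\label{sec:lower}

Put $V_n:=mW_n$, so that $V_1=\xi$. By the branching property, for $2\le n\le\infty$,
\begin{equation}\label{branch}
V_n\stackrel{d}{=}S_\xi\quad\mbox{if }\eta\stackrel{d}{=}W_{n-1}.
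\end{equation}
Since $S_k\ge\max_{i\le k}\eta_i$ and $\Pr\{\eta>y\}\le1/y$, for fixed $A$ we have
\begin{equation}\label{L1}
\Pr\{S_\xi>y,\ \xi\le A\}\ge(\E\{\xi;\xi\le A\}-o(1))\Pr\{\eta>y\}
\end{equation}
as $y\to\infty$, uniformly in the distribution of $\eta$.

Suppose that \eqref{mat} holds, $F$ is $b$-insensitive and $\Pr\{\eta>t\}\le K\oF(t)$ for all $t\ge0$. Then
\begin{equation}\label{L2}
\Pr\{S_\xi>y,\ \xi>y\}\ge(1-o(1))\oF(y),
\end{equation}
uniformly over such $\eta$. Indeed, for every fixed $B>0$ the left side is at least
$$
\oF(y+Bb(y))\,\Pr\{S_{[y+Bb(y)]}>y\}\ge(1-C/B-o(1))\oF(y),
$$
by \eqref{mom} and \eqref{ins}.

\begin{lemma}\label{l:lower}
Let \eqref{mat} hold, let $F$ be $b$-insensitive, and let $\Pr\{W_n>t\}\le K\oF(t)$ for all $n$ and $t\ge0$. Then $\Pr\{W_n>x\}\ge(1-o(1))H_n(x)$ uniformly in $n$.
\end{lemma}

\begin{proof}
By \eqref{branch}--\eqref{L2}, uniformly in $n\ge2$,
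$$
\Pr\{V_n>y\}\ge(1-o(1))\bigl(\oF(y)+m\Pr\{V_{n-1}>my\}\bigr).
$$
Iteration gives $\Pr\{W_n>x\}\ge(1-o(1))H_{\min(n,N)}(x)$ for every fixed $N$. It remains to note that, by \eqref{mat},
\begin{equation}\label{rest}
\sum_{i\ge N}m^i\oF(m^{i+1}x)\le Cm^{-\delta N}\oF(mx),\quad x\ge1,\ N\ge0,
\end{equation}
while $H_n(x)\ge\oF(mx)$.
\end{proof}

\begin{lemma}\label{l:nec}
Let \eqref{mat} hold and let $c\oF(mt)\le\Pr\{\eta>t\}\le K\oF(t)$ for all $t\ge0$. If
$$
\Pr\{S_\xi>y\}\le m\Pr\{\eta>y\}+(1+o(1))\oF(y),
$$
then $F$ is $b$-insensitive and \eqref{two} holds.
\end{lemma}

\begin{proof}
Put $\eps_A:=K\E\{\xi;\xi>A\}$. The assumption and \eqref{L1} give
\begin{equation}\label{N1}
\Pr\{S_\xi>y,\ \xi>A\}\le(1+\eps_A+o(1))\oF(y).
\end{equation}

{\it Insensitivity.} Suppose that $\oF(y_j+b_j)\le(1-\eps)\oF(y_j)$ for some $\eps>0$ and $y_j\to\infty$, where $b_j:=b(y_j)$. By \eqref{mom} we may pass to a subsequence along which $-T_{[y_j]}/b_j$ converges weakly to a random variable $\zeta$ with $\E\zeta=0$.

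We claim that $\zeta$ is not identically zero. Otherwise the characteristic function $\varphi$ of $\eta$ satisfies $y_j(1-|\varphi(s/b_j)|^2)\to0$ uniformly in $s\in[0,1]$. Integrating over $s$, we get
$$
y_j\E\min((\eta_1-\eta_2)^2/b_j^2,1)\to0.
$$
However, $\Pr\{|\eta_1-\eta_2|>t\}\ge\Pr\{\eta>t+2\}/2\ge c\oF(2mt)$ for all $t\ge0$. So the last expression is at least $cy_jQ(2mb_j)\ge c/(2m)^2$, by \eqref{Q}. This proves the claim.

By Helly's theorem we may also assume that the functions
$$
f_j(t):=\oF(y_j+tb_j)/\oF(y_j)
$$
converge to a non-increasing right-continuous function $f$ with values in $[0,\infty]$, at its continuity points. Then $f\ge1$ on $(-\infty,0)$, $f(0)\le1$ and $f\le1-\eps$ on $(1,\infty)$. Moreover, $\liminf f_j(t_j)\ge f(t)$ whenever $t_j\to t$.

Let $N(y):=\max\{k:S_k\le y\}$. The left side of \eqref{N1} equals $\E\oF(\max(N(y),A))$. By \eqref{mom}, changing the index $[y_j]$ by $O(b_j)$ changes $T_{[y_j]}$ by $o(b_j)$ in probability. Since $\{N(y)\ge k\}=\{S_k\le y\}$, it follows that $(N(y_j+tb_j)-y_j)/b_j$ converges weakly to $t+\zeta$ for every $t$.

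Apply \eqref{N1} at $y=y_j+tb_j$, divide by $\oF(y_j)$, use Fatou's lemma, and let $A\to\infty$. We obtain
$$
\E f(t+\zeta)\le f(t)
$$
at all continuity points of $f$, and hence at all $t$, by monotone convergence from the right. Thus, for independent copies $\zeta_i$ of $\zeta$, the sequence $f(\zeta_1+\ldots+\zeta_k)$ is a non-negative supermartingale, and so converges a.s. But a non-degenerate random walk with zero mean visits both $(-\infty,0)$ and $(1,\infty)$ infinitely often. This contradiction shows that $F$ is $b$-insensitive.

{\it Condition \eqref{two}.} By \eqref{mom}, there is a $B$ such that $\Pr\{T_k\ge1-Bb(y)\}\ge3/4$ for all large $y$ and all $k\le y$. By \eqref{b}, $y\Pr\{\eta>Ab(y)\}\le1/4$ for all large $A\ge B$. For $k\le y-Ab(y)$ consider the disjoint events
$$
\Bigl\{\eta_i>y-k,\quad\max_{l\le k,\,l\ne i}\eta_l\le y-k,\quad S_k-\eta_i\ge k-Bb(y)\Bigr\},\quad i\le k.
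$$
Each has probability at least $\Pr\{\eta>y-k\}/2$ and implies $S_k>y':=y-Bb(y)$. Hence $\Pr\{S_k>y'\}\ge ck\oF(m(y-k))$, and
$$
cJ_A(y)\le\Pr\{S_\xi>y',\ A<\xi\le y'\}\le(\eps_A+o(1))\oF(y'),
$$
by \eqref{N1} and \eqref{L2}. As $\oF(y')\sim\oF(y)$ and $\eps_A\to0$, this proves \eqref{two}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\begin{lemma}\label{l:upper}
Let \eqref{mat} and \eqref{two} hold and let $F$ be $b$-insensitive. Then $\Pr\{W_n>x\}\le(1+o(1))H_n(x)$ uniformly in $n$.
\end{lemma}

\begin{proof}
Since $\Pr\{W>x\}\le\liminf_n\Pr\{W_n>x\}$, it suffices to consider finite $n$. Define the non-decreasing function
$$
K(y):=\sup_{1\le k<\infty}\ \sup_{0\le t\le y}\frac{\Pr\{V_k>t\}}{\oF(t)}\le\frac1{\oF(y)}.
$$
Fix $\theta$ with $m^{-\delta/(1+\delta)}<\theta<1$ and a large $A$. For large $y$ put
$$
d_k:=A\theta^kb(y),\qquad y_k:=y-\sum_{i\ge k}d_i,\qquad w:=y-\frac{3Ab(y)}{1-\theta}.
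$$
Then $y_1\ge w$ and $y_{k+1}-3d_k\ge w$ for $k\ge1$. We have
\begin{equation}\label{tele}
\Pr\{V_n>y\}\le\oF(w)+\sum_{k=1}^{n-1}\Pr\{V_k\le y_k,\ V_{k+1}>y_{k+1}\}.
\end{equation}

Let $\eta$ be distributed as $\xi/m$ and let $L_k:=m^{k-1}$. Then $Z_k=L_kV_k$, and we may write $V_{k+1}=S_{Z_k}/L_k$ with $\eta,\eta_1,\eta_2,\ldots$ independent of $Z_k$. Put
$$
\rho_k:=\Pr\Bigl\{\max_{j\le L_ky}|T_j|>L_kd_k\Bigr\},\qquad
\pi_k:=L_ky\,\Pr\{\eta>L_kd_k\}.
$$
By Lemma \ref{l:scale} and since $m\theta>1$,
$$
\rho_k\le CA^{-1}\bigl(m^{-\delta/(1+\delta)}/\theta\bigr)^k,\qquad
\pi_k\le CA^{-1}\bigl(m^{-\delta}/\theta^{1+\delta}\bigr)^k.
$$
Hence $\sum_k(\rho_k+\pi_k)\le C/A$, which is less than $1/2$ for large $A$.

Conditionally on $Z_k=z\le L_ky_k$, apply Lemma \ref{l:HJ} with
$$
D=L_kd_k,\qquad u=L_ky_{k+1}-z\ge D,\qquad h=L_k(w-A).
$$
Averaging over $Z_k$, we bound the $k$th term in \eqref{tele} by
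\begin{equation}\label{step}
m^k\oF(m^k(w-A))+2\rho_kK(y)\oF(w)+2L_kE_k,
\end{equation}
where
$$
E_k:=\E\{V_k;\ V_k\le y,\ V_{k+1}+\eta/L_k>w,\ d_k<\eta/L_k\le w-A\}.
$$
Let $U:=\min(\max(V_k,V_{k+1}),y)$. This variable is independent of $\eta$, and
\begin{equation}\label{U}
\Pr\{U>t\}\le2K(y)\oF(t)\quad\mbox{for all }t\ge0.
\end{equation}
On the event defining $E_k$ we have $V_k\le U$, $U>A$ and $\eta/L_k>\max(w-U,d_k)$.

Put $v:=w-Ab(w)$. The event $\{U>v\}$ contributes at most $2\pi_kK(y)\oF(v)$ to $L_kE_k$. By \eqref{mat}, the event $\{A<U\le v\}$ contributes at most
$$
L_k\E\{U\oF(mL_k(w-U));\ A<U\le v\}\le CL_k^{-\delta}\,\E\phi(U),
$$
where
$$
\phi(t):={\mathbf 1}\{t>A\}\min(t,v)\,\oF\bigl(m(w-\min(t,v))\bigr).
$$
The function $\phi$ is non-decreasing and vanishes near zero. So \eqref{U} gives $\E\phi(U)\le2K(y)\E\phi(\xi)$. By \eqref{b},
$$
\E\phi(\xi)\le J_A(w)+w\oF(Ab(w))\oF(v)\le J_A(w)+C\oF(v)/A.
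$$
Summing \eqref{step} over $k$, we arrive at
$$
\Pr\{V_n>y\}\le H_n\Bigl(\frac{w-A}m\Bigr)+CK(y)\Bigl(J_A(w)+\frac{\oF(v)}A\Bigr).
$$

For fixed $A$, \eqref{ins} gives $\oF(v)\sim\oF(w)\sim\oF(y)$, and $\oF(m^k(w-A))\sim\oF(m^ky)$ for each fixed $k$. Together with \eqref{rest}, this shows that $H_n((w-A)/m)\sim H_n(y/m)$ uniformly in $n$. Choosing $A$ large and using \eqref{two}, we find for every $\eps>0$ a $y_0$ such that
\begin{equation}\label{boot}
\Pr\{V_n>y\}\le(1+\eps)H_n(y/m)+\eps K(y)\oF(y),\quad y\ge y_0,\ n\ge1.
\end{equation}
Take $\eps=1/2$. As $H_n(y/m)\le C\oF(y)$, we get $K(y)\le\max(K(y_0),C+K(y)/2)$. Since $K(y)$ is finite, it follows that $K$ is bounded. Now \eqref{boot} with arbitrary $\eps$ proves the lemma.
\end{proof}

Without \eqref{mat} the errors above need not be summable, and we treat all generations at once.

\begin{lemma}\label{l:good}
Let $\E\xi\log\xi<\infty$ and $\eps\in(0,1/2)$. Then, uniformly in $n$,
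$$
\Pr\{W_n>x\}\le H_n((1-2\eps)x)+o(1)\Pr\{W_n>\eps x/3\}.
$$
\end{lemma}

\begin{proof}
Let $n$ be finite. Reveal the offspring numbers of the particles of generations $0,\ldots,n-1$ one at a time, generation by generation. Let ${\mathcal F}_t$ be generated by the first $t$ steps. Let ${\mathcal A}_t$ be the set of particles known to exist after $t$ steps whose offspring has not been revealed. Writing $|v|$ for the generation of $v$, put
$$
X_t:=\sum_{v\in{\mathcal A}_t}m^{-|v|}.
$$
Then $X_0=1$, and $X_t=W_n$ after finitely many steps.

Given ${\mathcal F}_t$, we have $W_n=\sum_{v\in{\mathcal A}_t}m^{-|v|}W^{(v)}$, where the $W^{(v)}$ are independent and distributed as $W_{n-|v|}$. Split each $W^{(v)}$ at a level $M$ and use $\sum m^{-2|v|}\le X_t$. This gives
$$
\E\bigl(|W_n-X_t|\bigm|{\mathcal F}_t\bigr)\le\omega(X_t)X_t,
$$
where
$$
\omega(x):=\inf_{M>0}\Bigl(\frac M{\sqrt x}+2\sup_k\E\{W_k;W_k>M\}\Bigr).
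$$
By uniform integrability, $\omega(x)\downarrow0$ as $x\to\infty$.

Let $\eps x\ge1$ and $\tau:=\min\{t:X_t>\eps x\}$. Then $W_n>x$ implies $\tau<\infty$. If $X_\tau>(1-\eps)x$, the particle $v$ examined at step $\tau$ has more than $m^{|v|+1}(1-2\eps)x$ children. The probability that such a particle exists is at most $H_n((1-2\eps)x)$. If $X_\tau\le(1-\eps)x$, then $\Pr\{W_n>x\mid{\mathcal F}_\tau\}\le\omega(\eps x)/\eps$.

Finally, on $\{\tau<\infty\}$ we have $\Pr\{W_n>\eps x/2\mid{\mathcal F}_\tau\}\ge1-2\omega(\eps x)\ge1/2$ for large $x$. Therefore
$$
\Pr\{W_n>x\}\le H_n((1-2\eps)x)+2\eps^{-1}\omega(\eps x)\Pr\{W_n>\eps x/2\}.
$$
The case $n=\infty$ follows by letting $n\to\infty$.
\end{proof}

\section{Proofs of Theorems \ref{thm:crit} and \ref{thm:irv} and of Corollaries \ref{cor:equiv} and \ref{cor:classes}}\label{sec:proofs}

\begin{proof}[Proof of Theorem {\rm\ref{thm:crit}}]
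Assume (iv). Lemma \ref{l:upper} gives the upper bound in (i). With \eqref{rest} it also gives $\Pr\{W_n>t\}\le K\oF(t)$ for all $n$ and $t\ge0$. So Lemma \ref{l:lower} applies, and (i) follows. Clearly (i) implies (ii) and (iii).

Under (ii) take $\eta\stackrel d=W_1$, and under (iii) take $\eta\stackrel d=W$. In both cases $\E\eta=1$ and $\Pr\{\eta>t\}\asymp\oF(mt)$. In view of \eqref{branch} and the identity $H_n(y/m)=\oF(y)+mH_{n-1}(y)$, the assumptions of Lemma \ref{l:nec} hold. This gives (iv).
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:equiv}}]
Suppose that $G(y):=\Pr\{mW>y\}\asymp\oF(y)$. Then $W$ is not a.s.\ zero, so $\E W=1$. By \eqref{branch}, \eqref{L1} and the law of large numbers applied on $\{\xi>my\}$,
$$
G(y)\ge(m-o(1))G(my)+(1-o(1))\oF(my).
$$
Hence $G(y)\ge m'G(my)$ for some $m'>m$ and all large $y$. Iterating, we get $\oF(m^ky)\le C(m')^{-k}\oF(y)$ for all $k$ and large $y$, which implies \eqref{mat}.

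If $G(y)\sim\oF(y)$, then Lemma \ref{l:nec} applies with $\eta\stackrel d=W$ and gives (iv). By Theorem \ref{thm:crit}, $H(x)\sim\oF(mx)$, so $\oF(mx)=o(\oF(x))$. The last relation implies \eqref{mat}, $\E\xi^2<\infty$, $b(x)\asymp\sqrt x$, and $H_n(x)\sim\oF(mx)$ uniformly in $n$. Both directions now follow from Theorem \ref{thm:crit}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:classes}}]
It suffices to check \eqref{two}. In case (a), splitting at $\xi=x/2$ gives
\begin{equation}\label{JD}
J_A(x)\le\oF(x/2)\bigl(\E\{\xi;\xi>A\}+x\oF(Ab(x))\bigr),
\end{equation}
and we apply \eqref{b}.

In cases (b) and (c) the variance is finite, so $Ab(x)\ge\sqrt x$ for $A\ge1$ and large $x$. In case (b), $\oF(mu)\le u^{-4}\oF(u)$ for large $u$. Hence
$$
J_A(x)\le x^{-1}\E\oF(x-\xi)=x^{-1}\overline{F*F}(x)=o(\oF(x)).
$$

In case (c), for large $u\le x/2$,
$$
R(x)-R(x-u)\le\gamma u\frac{R(x-u)}{x-u}\le\gamma R(u).
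$$
So $\oF(u)\oF(x-u)\le C\oF(x)\oF(u)^{1-\gamma}$. The increments $R(k)-R(k-1)$ are bounded, so $\Pr\{\xi=k\}\le C\oF(k)$. Thus, for large $A$,
$$
J_A(x)\le C\oF(x)\Bigl(\sum_{k>A}k\oF(k)^{1-\gamma}+x\sum_{k\ge\sqrt x-1}\oF(k)^{1-\gamma}\Bigr).
$$
Since $\oF$ decays faster than any power, \eqref{two} follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:irv}}]
By \cite[Lemma 9]{DKW}, the lower bound in \eqref{sandwich} holds uniformly in finite $n$ for every $F$ with $\E\xi\log\xi<\infty$. As $\eps$ is arbitrary, it extends to $n=\infty$.

Suppose that $H_n(x/2)\le CH_n(x)$ for all $x\ge1$ and all $n$ in some set ${\mathcal N}$. Put
$$
K(x):=\sup_{n\in{\mathcal N}}\ \sup_{1\le t\le x}\frac{\Pr\{W_n>t\}}{H_n(t)}\le\frac1{\oF(mx)}.
$$
Lemma \ref{l:good} with $\eps=1/4$ gives $K(x)\le\max(K(x_0),C+K(x)/2)$ for some $x_0$. Hence $K$ is bounded. The last term in Lemma \ref{l:good} is then $o(H_n(x))$ for every $\eps$, so \eqref{sandwich} holds uniformly in $n\in{\mathcal N}$.

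If $F$ is dominated varying, we may take ${\mathcal N}=\{1,2,\ldots,\infty\}$. If $F$ is intermediate regularly varying, then the $H_n$ have this property uniformly in $n$, and we let $\eps\downarrow0$. This proves (a).

If $H$ is intermediate regularly varying, take ${\mathcal N}=\{\infty\}$ to get $\Pr\{W>x\}\sim H(x)$. Conversely, let the distribution of $W$ be intermediate regularly varying. Then the last term in Lemma \ref{l:good} is $o(\Pr\{W>x\})$. Combining this with the lower bound, we obtain
$$
(1+o(1))\Pr\Bigl\{W>\frac x{1-2\eps}\Bigr\}\le H(x)\le(1+o(1))\Pr\Bigl\{W>\frac x{1+\eps}\Bigr\}.
$$
Letting $\eps\downarrow0$ completes the proof of (b).
\end{proof}

\begin{example}\label{ex}
We show that Theorem \ref{thm:crit} is false without \eqref{mat}. Starting from $t_1=10$, define a continuous function $g$ and points $t_j$ as follows. On $[t_j,t_j^4]$, $g$ equals $t_j^{-12}$. On $[t_j^4,t_j^4+t_j^3]$ it decreases linearly to half of that value. It is then proportional to $x^{-13}$ until it meets $x^{-12}$, at the point $t_{j+1}$. For integer $k$ put $\oF(k)=1$ if $k<10$ and $\oF(k)=g(k)$ otherwise.

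Then $\oF(x)\le Cx^{-3}$, and $F$ is dominated varying and $x^\gamma$-insensitive for every $\gamma<3/4$. Condition \eqref{two} holds by \eqref{JD}, so (iv) is satisfied. By \cite[Lemma 15]{DKW}, \eqref{main} holds for each fixed finite $n$ whenever $F$ is dominated varying, has finite variance and is $x^\gamma$-insensitive for some $\gamma>1/2$. So (ii) is satisfied too.

Suppose that (iii) holds. Use \eqref{branch} with $\eta\stackrel d=W$, and consider the case where exactly one summand exceeds $y-1$. If it does not exceed $y$, we still have $S_\xi>y$ provided the other summands add up to more than $1$. Hence, for some $c>0$,
$$
\Pr\{W>y/m\}\ge(m-o(1))\Pr\{W>y\}+c\,\Pr\{y-1<W\le y\}.
$$
Since $H(y/m)=\oF(y)+mH(y)$, this yields
\begin{equation}\label{contr}
H(y-1)-H(y)\le C\oF(y)+o(H(y-1)).
\end{equation}
Choose $k$ with $t_j^3\le m^k<mt_j^3$, and let $y=(t_j^4+t_j^3)/m^k\asymp t_j$. Then $m^k(y-1)\le t_j^4$, so the term $i=k-1$ of $H$ alone gives $H(y-1)-H(y)\ge ct_j^{-9}$. On the other hand, $\oF(y-1)=O(t_j^{-12})$. Using this bound for $i<k$ and $\oF(x)\le Cx^{-3}$ for $i\ge k$, we get $H(y-1)=O(t_j^{-9})$. This contradicts \eqref{contr}.
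\end{example}

\section{The case of Weibull-type tails; proof of Theorem \ref{thm:W}}\label{sec:W}

Put $q:=R(y)/y\to0$. All estimates in this section hold for large $y$, uniformly in $2\le n\le\infty$. We may assume that $R$ is non-negative and non-decreasing on $[0,\infty)$. By the monotone density theorem \cite{BGT}, $R'(x)\sim\beta R(x)/x$. As $R'$ is eventually non-increasing, for every $\eps>0$ there is a $u_0$ such that
\begin{equation}\label{mono}
R(u)/u\ge(1-\eps)R(v)/v\quad\mbox{for }v\ge u\ge u_0.
\end{equation}
All moments of $\xi$ are finite, and hence so are those of $W$, see \cite{BD}. Fix $\kappa<\kappa_1<\kappa_2<m^\beta$.

Let every particle of generation $k\ge1$ keep at most $[m^ky]$ of its children. Let $\eta$ be the number of remaining descendants in generation $n$ of one particle of the first generation, divided by $m^{n-1}$. For $n=\infty$, let $\eta$ be the limit of this non-negative supermartingale. For finite $n$ we have $\log\E e^{s\eta}=\Lambda_n(s)$.

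In the natural coupling $\eta\le W_{n-1}$. Since $R(m^ky)\ge\kappa_1^kR(y)$ for all $k\ge1$,
\begin{equation}\label{couple}
\Pr\{\eta\ne W_{n-1}\}\le\sum_{k\ge1}m^{k-1}\oF(m^ky)\le e^{-\kappa R(y)}.
\end{equation}
Consequently,
\begin{equation}\label{reduce}
\Pr\{W_n>x\}=\Pr\{S_\xi>y\}+O(e^{-\kappa R(y)}).
\end{equation}

\begin{lemma}\label{l:mgf}
For $s\in[0,\kappa q]$, $\Lambda_n(s)=\log\E e^{s\eta}$ also when $n=\infty$. Each derivative of $\Lambda_n$ is bounded on this interval, uniformly in $y$ and $n$. Furthermore, $\Lambda_n^{(j)}(0)=\chi_j+o(1/y)$ for every fixed $j\ge1$.
\end{lemma}

\begin{proof}
Let $k\ge1$ and $0\le t\le\kappa_2q/m^k$. For $u_0\le u\le m^ky$, \eqref{mono} gives
$$
\frac{R(u)}u\ge(1-\eps)\frac{R(my)}{m^ky}\ge(1-2\eps)\frac{m^\beta q}{m^k}.
$$
For small $\eps$ it follows that $tu\le\gamma R(u)$ with some fixed $\gamma<1$. Therefore $e^{t\min(\xi,[m^ky])}\le Ce^{\gamma R(\xi)}$. Since $\E\xi^2e^{\gamma R(\xi)}<\infty$ and $e^v\le1+v+v^2e^v$ for $v\ge0$, we obtain
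$$
\psi_k(t)\le mt+Ct^2.
$$

For finite $n$ put $s_{n-1}:=\kappa_1q$ and $s_{k-1}:=m^{k-1}\psi_k(s_k/m^k)$, so that $s_0=\Lambda_n(\kappa_1q)$. As long as $s_k\le\kappa_2q$, we have $s_{k-1}\le s_k(1+Cqm^{-k})$. By downward induction, $s_k\le\kappa_1qe^{Cq/(m-1)}\le\kappa_2q$ for all $k$. Thus $\E e^{\kappa_1q\eta}\le2$. By Fatou's lemma this also holds for $n=\infty$, and uniform integrability gives the first assertion.

By H\"older's inequality and $\eta\le W_{n-1}$, we have $\E\eta^je^{s\eta}\le C_j$ for $s\le\kappa q$. As $\E e^{s\eta}\ge1$, the derivatives of $\Lambda_n$ are bounded. Finally, by \eqref{couple} and the Cauchy--Schwarz inequality, the moments of $\eta$ and $W_{n-1}$ differ by $o(1/y)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:W}}]
{\it The saddle point.} On $[0,\kappa q]$ the function $\Lambda:=\Lambda_n$ is strictly convex, $\Lambda'(s)=1+O(q)$ and $\Lambda(s)=s(1+O(q))$. Let $s_a$ be the point of the inner maximum in the definition of $I:=I(\Lambda)$. The derivative of this maximum with respect to $a$ is $R'(a)-\Lambda(s_a)$.

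If $y/2\le a\le y/\Lambda'(\kappa q)$, then $s_a=\kappa q$. The derivative is then at most $(\beta2^{1-\beta}-\kappa+o(1))q$, which is negative because $\beta2^{1-\beta}\le1$. If $a\ge y/\Lambda'(0)$, then $s_a=0$ and the derivative is positive. So the minimum is attained at a point $a$ between these two ranges, and with $\lambda:=s_a$ we have
\begin{equation}\label{saddle}
a\Lambda'(\lambda)=y,\qquad\Lambda(\lambda)=R'(a)=:\vartheta,\qquad I=R(a)+\lambda y-a\vartheta.
\end{equation}
In particular, $a\sim y$, $\lambda\sim\vartheta\sim\beta q$ and $I\sim R(y)$. The error term in \eqref{reduce} is therefore $o(e^{-I})$.

Let $\tau:=\min\{k:S_k>y\}$. Then $\Pr\{S_\xi>y\}=\E\oF(\tau-1)$. Fix $\eps\in(0,1/4)$, to be chosen below, and put $B:=\{|\tau-a|\le\eps y\}$.

{\it The complement of $B$.} On $\{\tau>a+\eps y\}$,
$$
\oF(\tau-1)\le\exp\{-((1+\eps)^\beta+o(1))R(y)\}=o(e^{-I}).
$$
For $k<a-\eps y$, use the exponential Chebyshev inequality with $s=\kappa q$ and the uniform convergence theorem for $R$. They give
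\begin{align*}
\oF(k-1)\Pr\{S_k>y\}&\le\exp\bigl\{-R(y)\bigl((k/y)^\beta+\kappa(1-k/y)+o(1)\bigr)\bigr\}\\
&\le\exp\bigl\{-R(y)\bigl(1+(\kappa-1)\eps+o(1)\bigr)\bigr\}.
\end{align*}
There are at most $y$ such $k$, and $\log y=o(R(y))$. Hence $\E\{\oF(\tau-1);B^c\}=o(e^{-I})$.

{\it The event $B$.} Under $\Pr_\lambda$, let the $\eta_i$ be independent with distribution $e^{\lambda t-\vartheta}\Pr\{\eta\in dt\}$. Their mean is $\mu:=y/a\to1$ and their variance is bounded. Changing the measure up to time $\tau$ and using \eqref{saddle}, we get
\begin{equation}\label{tilt}
\E\{\oF(\tau-1);B\}=(1+o(1))\,e^{-I}\,\E_\lambda\{e^{\Delta-\lambda(S_\tau-y)};B\},
\end{equation}
where $\Delta:=R(a)+R'(a)(\tau-a)-R(\tau)$. By the assumptions on $R''$, on $B$ we have
$$
0\le\Delta\le C_1q(\tau-a)^2/y,
$$
with $C_1$ independent of $\eps$.

By Chebyshev's inequality, $(\tau-a)/\sqrt y$ is tight under $\Pr_\lambda$. So $\Pr_\lambda(B)\to1$ and $\Delta\to0$ in probability. Lorden's inequality \cite{L} states that $\E_\lambda(S_\tau-y)\le\E_\lambda\eta_1^2/\mu$, so $\lambda(S_\tau-y)\to0$ in probability as well. It remains to check uniform integrability.

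If $|t|\le c_0q$ with $c_0:=\min(\beta,\kappa-1)/2$, then $\lambda+t\in[0,\kappa q]$. By Lemma \ref{l:mgf}, $\log\E_\lambda e^{t(\eta_1-\mu)}\le Ct^2$ for such $t$. Apply the exponential Chebyshev inequality to $\{S_{[a-u]}>y\}$ and $\{S_{[a+u]}\le y\}$, with $|t|=\min(cu/y,c_0q)$ and a small $c$. This yields
$$
\Pr_\lambda\{|\tau-a|>u\}\le C\exp\{-c_1\min(u^2/y,qu)\},\quad0<u\le y/4,
$$
with $c_1>0$ independent of $\eps$. If $u\le\eps y$ and $q\le\eps$, the minimum is at least $qu^2/(\eps y)$. Therefore, for all $v>0$,
$$
\Pr_\lambda\{\Delta>v,\ B\}\le Ce^{-c_1v/(C_1\eps)}.
$$
Choose $\eps<c_1/(3C_1)$. Then $\E_\lambda\{e^{2\Delta};B\}$ is bounded, so the expectation on the right of \eqref{tilt} tends to $1$. This proves $\Pr\{W_n>x\}\sim e^{-I(\Lambda_n)}$.

If $\beta<1$, then Lemma \ref{l:mgf} and Taylor's formula give
$$
\sup_{0\le s\le\kappa q}|\Lambda_n(s)-P(s)|=O(q^{r+1})+o(1/y)=o(1/y).
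$$
Hence $I(\Lambda_n)-I(P)\to0$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:W}}]
Here $R(y)=y^\beta$ and $q=y^{\beta-1}$. Since $\chi_2\ge\Var W_1>0$, the polynomial $P$ is strictly convex on $[0,\kappa q]$. So the derivation of \eqref{saddle} applies to $\Lambda=P$. With $\alpha:=a/y$, those equations become
$$
\alpha=\frac1{P'(\lambda)},\qquad\lambda=\beta q\,\phi(\lambda),\quad\mbox{where }\phi(s):=\frac{sP'(s)^{1-\beta}}{P(s)},\quad\phi(0)=1.
$$
The cumulants $\chi_j$ are bounded in $n$. Hence the small solution $\lambda$ is unique, and it is a bounded analytic function of $q$ in a disc that does not depend on $n$. We have $I(P)=y\Phi(q)$ with
$$
\Phi(q):=q\alpha^\beta+\lambda-\alpha P(\lambda).
$$
This expression is stationary in $\alpha$ and $\lambda$, so $\Phi'(q)=\alpha^\beta=P'(\lambda)^{-\beta}$. Also $\Phi(0)=0$ and $\Phi'(0)=1$. By the Lagrange--B\"urmann formula, for $j\ge2$,
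$$
[q^j]\Phi(q)=\frac{\beta^{j-1}}{j(j-1)}[s^{j-2}]\Bigl\{\bigl(P'(s)^{-\beta}\bigr)'\phi(s)^{j-1}\Bigr\}=-\gamma_j.
$$
Finally, $yq^j=y^{1-j(1-\beta)}$, and the terms with $j>1/(1-\beta)$ contribute $o(1)$ to $y\Phi(q)$.
\end{proof}

\end{document}
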